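\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{indentfirst}

\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Exactness of the reduction on \'etale modules\\ via a canonical section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Z\'abr\'adi's theorem that reduction from
pseudocompact \'etale $(\varphi,\Gamma)$-modules over the completed localized
Iwasawa algebra $\Lambda_\ell(N_0)$ to \'etale $(\varphi,\Gamma)$-modules over
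Fontaine's ring is exact. Banach's fixed point theorem provides the reduction
map with a section that commutes with all morphisms, and exactness follows at
once. Neither the morphisms nor $\varphi$ need be continuous. We also remove
the continuity hypothesis from the vanishing theorem for the higher
$\Tor$-functors.
\end{abstract}

\section{Introduction}

\subsection{The Schneider--Vign\'eras functors}

Colmez' construction \cite{Co} of the $p$-adic Langlands correspondence for
$\GL_2(\Qp)$ rests on a functor from smooth torsion representations to \'etale
$(\varphi,\Gamma)$-modules. Schneider and Vign\'eras \cite{SV} extended it to
split reductive groups. Their functors first produce \'etale modules over a
ring $\Lambda_\ell(N_0)$, noncommutative in general, and then reduce these
along a surjection
\[
\ell\colon\Lambda_\ell(N_0)\twoheadrightarrow\Lambda_F(\Zp)
\]
onto Fontaine's ring. We write $J$ for its kernel. The surjection is not flat
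in general, so one has to ask whether this last step preserves exact sequences.

\subsection{Earlier work}

Z\'abr\'adi \cite[Propositions 5 and 6]{Z1} proved that it does for
pseudocompact \'etale modules and continuous morphisms, and in particular for
finitely generated \'etale modules. He uses a valuation on $N_0$ to define a
filtration of $J$ that is contracted by $\varphi$. He then applies the snake
lemma at each level, shows that the connecting maps vanish, and concludes by
the exactness of projective limits of pseudocompact modules.

Schneider, Vign\'eras and Z\'abr\'adi \cite[Theorem 8.20]{SVZ} later showed
that on \emph{finitely generated} \'etale modules the reduction is an
equivalence of categories; see \cite{Z2} for other coefficient rings. They
treat free modules by solving a matrix equation with a convergent series, and
reach the others through presentations by free \'etale modules. One consequence
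of their equivalence is a natural section of $M\to M/JM$ for finitely
generated $M$.

\subsection{Outline of the paper}

We construct such a section directly, for every pseudocompact \'etale module
$M$, and deduce exactness from it. The point is to look for the section among
all maps \emph{of sets}. Then a first section exists trivially, whether or not
$M$ is free or finitely generated. For a suitable power $\sigma$ of $\varphi$,
each $x\in M/JM$ has a unique expansion $x=\sum_i u^i\sigma(x_i)$, and
\[
s\longmapsto\Big(x\mapsto\sum_i u^i\sigma\big(s(x_i)\big)\Big)
\]
is a contraction on the set of sections. Its fixed point is natural in $M$
because it is unique, and a functor that is a natural retract of the forgetful
functor is exact.

The idea of exploiting the contraction of $J$ by $\varphi$ comes from
\cite{Z1}. The iteration is modelled on the construction of Teichm\"uller
representatives \cite[II.4]{Se} and on Dwork's trick, and is a basis-free
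relative of the series in \cite{SVZ}. Our proof needs no valuation, diagram
chase or resolution, and of the theory of pseudocompact modules it uses only
the definition. It also gives slightly more than \cite{Z1}, as the morphisms
may be discontinuous.

Section \ref{prelim} fixes the notations. The whole proof of the main result,
Theorem \ref{main}, is in sections \ref{ideals}--\ref{result}. Section
\ref{tor} is a supplement on $\Tor$-functors, and section \ref{example} shows
that exactness fails for arbitrary \'etale modules.

\section{Preliminaries and notations}\label{prelim}

\subsection{Basic notations}

The setting is that of \cite{SV,Z1}. Thus $o$ is the ring of integers of a
finite extension of $\Qp$, with uniformizer $\pi$ and residue field $k$, and
$G$ is the group of $\Qp$-points of a split connected reductive group with
connected centre. We take a Borel subgroup $P=TN$, with positive roots $\Phi^+$
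and simple roots $\Delta$, and a compact open subgroup
$N_0=\prod_{\beta\in\Phi^+}(N_0\cap N_\beta)$ of $N$. The homomorphism
$\ell\colon N_0\twoheadrightarrow\Zp$ is the sum of the suitably normalized
coordinates on the simple root groups. We put $N_1:=\Ker(\ell)$ and choose
$u\in N_0$ with $\ell(u)=1$.

Let $\xi$ be a cocharacter of $T$ with $\alpha\circ\xi=\mathrm{id}$ for all
$\alpha\in\Delta$. The element $\varphi:=\xi(p)$ and the group $\Gamma$, the
image under $\xi$ of a fixed open subgroup of $\Zp^\times$, act on $N_0$ by
conjugation and preserve $N_1$. On $N_\beta\cong\Qp$ the element $\varphi$ acts
as multiplication by $p^{\mathrm{ht}(\beta)}$. Hence the subgroups
$\varphi^c(N_0)$ shrink to $\{1\}$ as $c\to\infty$.

\subsection{The ring $\Lambda_\ell(N_0)$}

Localize $o[[N_0]]$ at the kernel of the map $o[[N_0]]\to k[[\Zp]]$ induced by
$\ell$, and complete at the maximal ideal. The result is
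$R:=\Lambda_\ell(N_0)$. It is a left and right noetherian pseudocompact local
ring \cite[Theorem 4.7]{SVe}, on which $\varphi$ and $\Gamma$ act \cite{SV}.
Applied to $\Zp$, the same construction gives Fontaine's ring
$A:=\Lambda_F(\Zp)$, the $p$-adic completion of $o[[t]][t^{-1}]$, with
$\varphi(t)=(1+t)^p-1$. The map $\ell$ induces an equivariant surjection
$R\to A$ taking $u$ to $1+t$.

The kernel $J$ of this surjection is generated as an ideal by the elements
$h-1$ with $h\in N_1$. Indeed, these generate the kernel of
$o[[N_0]]\to o[[\Zp]]$, so they generate a dense subideal of $J$, and ideals in
a noetherian pseudocompact ring are closed. The maximal ideal of $R$ is
$\m=\pi R+J$.

An $R$-module $M$ is \emph{pseudocompact} if it is a complete Hausdorff
topological module in which the open submodules $U$ form a basis of
neighbourhoods of $0$ and each $M/U$ has finite length. Finitely generated
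modules are pseudocompact for the $\m$-adic topology.

\subsection{Generalized $(\varphi,\Gamma)$-modules}

A \emph{$\varphi$-module} over $R$ is a left $R$-module $M$ with a semilinear
map $\varphi\colon M\to M$. It is \emph{\'etale} if the linearization
$R\otimes_{\varphi,R}M\to M$ is bijective. A \emph{morphism} is a linear map
commuting with $\varphi$. We call a $\varphi$-module pseudocompact if the
underlying module is; no continuity is required of $\varphi$ or of morphisms. A
$(\varphi,\Gamma)$-module carries in addition a semilinear action of $\Gamma$
commuting with $\varphi$. The same terminology is used over $A$.

We write $\ol M:=M/JM=A\otimes_RM$, and $\ol f$ for the reduction of a morphism
$f$. If $M$ is \'etale then so is $\ol M$, as one sees by tensoring the
linearization with $A$. For every $c\geq1$ the ring $A$ is free over
$\varphi^c(A)$ with basis $(1+t)^i$, $0\leq i<p^c$. Therefore each element $x$
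of an \'etale $\varphi$-module $D$ over $A$ has a unique expansion
\begin{equation}\label{expansion}
x=\sum_{i=0}^{p^c-1}u^i\varphi^c(x_i),\qquad x_i\in D,
\end{equation}
where $u$ acts through its image $1+t$.

\section{Exactness of reduction on pseudocompact modules}

\subsection{The ideals $I_n$}\label{ideals}

Put $I_n:=J\m^n$ for $n\geq0$, so that $I_0=J$.

\begin{lem}\label{contract}
Some power $\sigma=\varphi^c$, $c\geq 1$, satisfies
$\sigma(I_n)\subseteq I_{n+1}$ for all $n\geq0$.
\end{lem}
\begin{proof}
The $p$th powers in the $p$-adic Lie group $N_1$ contain a neighbourhood of
$1$, by the inverse function theorem. So for large $c$ and every $h\in N_1$ we
have $\sigma(h)=g^p$ with $g\in N_1$. Then
\[
\sigma(h-1)=(g-1)(1+g+\dots+g^{p-1})\in J\m ,
\]
as the second factor is congruent to $p$ modulo $J$. Thus
$\sigma(J)\subseteq J\m$. In particular $\sigma(\m)\subseteq\m$, and the claim
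follows.
\end{proof}

We fix this $c$, and from now on $x_i$ denotes the coefficient in
\eqref{expansion}.

\begin{lem}\label{complete}
If $M$ is pseudocompact, then $JM$ is separated and complete for the filtration
$(I_nM)_{n\geq0}$.
\end{lem}
\begin{proof}
Each open submodule has finite colength, so it contains $\m^nM$ for large $n$.
Hence the filtration is separated, and any series with $n$th term in $\m^nM$
converges in the pseudocompact topology. Given $z_n\in I_nM$, it remains to see
that each tail $\sum_{n\geq r}z_n$ lies in $I_rM$. Let $a_1,\dots,a_d$ generate
$I_r$ as a right ideal. For $n\geq r$ write $z_n=\sum_ja_jz_{j,n}$ with
$z_{j,n}\in\m^{n-r}M$. Then
$\sum_{n\geq r}z_n=\sum_ja_j\sum_{n\geq r}z_{j,n}\in I_rM$.
\end{proof}

\subsection{Main result}\label{result}

\begin{pro}\label{lift}
Let $D$ be an \'etale $\varphi$-module over $A$, let $M$ be a pseudocompact
$\varphi$-module over $R$, and let $g\colon D\to\ol M$ be a morphism. There is
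exactly one map of sets $s\colon D\to M$ that lifts $g$ and satisfies
\begin{equation}\label{fixed}
s(x)=\sum_{i=0}^{p^c-1}u^i\sigma\big(s(x_i)\big)\qquad\text{for all }x\in D.
\end{equation}
\end{pro}
\begin{proof}
Consider the nonempty set of all maps $D\to M$ lifting $g$. Two of them differ
by a map into $JM$. Let their distance be the infimum of the numbers $2^{-n}$
for which the difference takes all its values in $I_nM$. By Lemma
\ref{complete} this is a complete metric.

For a lift $s$, let $(\Theta s)(x)$ be the right hand side of \eqref{fixed}. It
reduces to $\sum_iu^i\sigma(g(x_i))=g(x)$, so $\Theta s$ is again a lift. If
$s-s'$ has values in $I_nM$, then $\Theta s-\Theta s'$ has values in $I_{n+1}M$
by Lemma \ref{contract}. Thus $\Theta$ is a contraction, and it has a unique
fixed point by Banach's theorem.
\end{proof}

\begin{thm}\label{main}
If $M'\xrightarrow{f'}M\xrightarrow{f}M''$ is an exact sequence of
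pseudocompact \'etale $\varphi$-modules over $\Lambda_\ell(N_0)$, then
$\ol{M'}\to\ol M\to\ol{M''}$ is exact. In particular, injective morphisms have
injective reductions.
\end{thm}
\begin{proof}
For a pseudocompact \'etale module $M$, let $s_M\colon\ol M\to M$ be the lift
of the identity of $\ol M$ given by Proposition \ref{lift}. For any morphism
$f\colon M\to M''$ of such modules, both $f\circ s_M$ and $s_{M''}\circ\ol f$
lift $\ol f$. Both satisfy \eqref{fixed}, the second because
$\ol f(x)_i=\ol f(x_i)$ by the uniqueness of \eqref{expansion}. Hence
\[
f\circ s_M=s_{M''}\circ\ol f .
\]
Applied to the morphism $0\to M''$, this identity gives $s_{M''}(0)=0$.

Now suppose $\ol f(x)=0$. Then $f(s_M(x))=s_{M''}(0)=0$, so $s_M(x)=f'(y)$ for
some $y\in M'$. Reducing modulo $J$, we find that $x$ lies in the image of
$\ol{f'}$. As $\ol f\circ\ol{f'}=0$, the reduced sequence is exact. For the last
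assertion take $M'=0$.
\end{proof}

Exactness of a sequence does not involve the action of $\Gamma$, so we obtain
the following.

\begin{cor}
Reduction along $\ell\colon\Lambda_\ell(N_0)\twoheadrightarrow\Lambda_F(\Zp)$
is an exact functor on pseudocompact \'etale $(\varphi,\Gamma)$-modules, and in
particular on finitely generated ones.\qed
\end{cor}

\subsection{Vanishing of higher $\Tor$-functors}\label{tor}

The next statement is proved in \cite[Corollary 9]{Z1} when $\varphi$ is
continuous on $M$, by constructing an \'etale projective resolution. We avoid
both the hypothesis and the construction by restricting scalars along high
powers of $\sigma$, a device familiar from commutative algebra (see \cite{AIM}).
Three known facts are needed, none of which was used above.
\begin{enumerate}
\item[(a)] $R$ is finite free over itself via $\varphi$
\cite[Proposition 2.7]{Z2}. This holds on both sides, which are interchanged by
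the anti-involution $h\mapsto h^{-1}$ of $N_0$.
\item[(b)] Continuous linear maps between pseudocompact modules have closed
image, and each pseudocompact module has a resolution by products of copies of
$R$ with continuous differentials (\cite[IV.3]{G}, \cite[\S1]{B}).
\item[(c)] Products of copies of the noetherian ring $R$ are flat \cite{Ch}.
\end{enumerate}

\begin{pro}
For any pseudocompact \'etale $\varphi$-module $M$ over $R$ we have
$\Tor_i^R(A,M)=0$ for all $i\geq1$.
\end{pro}
\begin{proof}
Fix $n\geq1$. For a right $R$-module $X$, let $X_{(n)}$ denote $X$ with $R$
acting through $\sigma^n$. Since $M\cong R_{(n)}\otimes_RM$ and $R_{(n)}$ is
flat by (a), there are isomorphisms $\Tor_i^R(X,M)\cong\Tor_i^R(X_{(n)},M)$,
natural in $X$. By Lemma \ref{contract}, the surjection
$(R/I_n)_{(n)}\to A_{(n)}$ is a map of right $A$-modules. Its target is free,
so it splits. Hence
\begin{equation}\label{onto}
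\Tor_i^R(R/I_n,M)\to\Tor_i^R(A,M)\quad\text{is surjective for every }n.
\end{equation}

By (c) we may compute these groups with a resolution $(F_\bullet,d)$ of $M$ as
in (b). Represent a class in $\Tor_i^R(A,M)$ by $z\in F_i$ with
$dz\in JF_{i-1}$. By \eqref{onto} there are $z_n\in z+JF_i+dF_{i+1}$ with
$dz_n\in I_nF_{i-1}$. Then $dz-dz_n\in d(JF_i)$ and $dz_n\to0$. As $J$ is a
finitely generated right ideal, $JF_i$ is a product of copies of $J$. It is
therefore pseudocompact, and $d(JF_i)$ is closed by (b). So $dz\in d(JF_i)$,
whence $z\in JF_i+\Ker(d)=JF_i+dF_{i+1}$ and the class is zero.
\end{proof}

\section{An example}\label{example}

Let $G=\GL_2(\Qp)\times\GL_2(\Qp)$, so that $N_0=\Zp^2$ and $\ell(a,b)=a+b$.
Take $u=(1,0)$, and put $Y:=h-1$ for the generator $h=(1,-1)$ of $N_1$. Then
$R=A[[Y]]$ and $J=YR$. The module $M:=R/\pi R=k(\!(t)\!)[[Y]]$ is \'etale, and
$s_M$ is the inclusion of the constants $k(\!(t)\!)$, since this map satisfies
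\eqref{fixed}.

As $\varphi(Y)=Y^p$ in $M$, the localization $M[Y^{-1}]$ is \'etale too. But the
inclusion $M\hookrightarrow M[Y^{-1}]$ reduces to $k(\!(t)\!)\to0$. So
pseudocompactness cannot simply be omitted from Theorem \ref{main}. In this
example the filtration of Lemma \ref{complete} on $M[Y^{-1}]$ is not separated,
and the uniqueness in Proposition \ref{lift} fails.

\begin{thebibliography}{99}

\bibitem{AIM} L.~Avramov, S.~Iyengar, C.~Miller, Homology over local
homomorphisms, \emph{Amer.\ J.\ Math.} \textbf{128} (2006), 23--90.

\bibitem{B} A.~Brumer, Pseudocompact algebras, profinite groups and class
formations, \emph{J.\ Algebra} \textbf{4} (1966), 442--470.

\bibitem{Ch} S.~U.~Chase, Direct products of modules, \emph{Trans.\ Amer.\
Math.\ Soc.} \textbf{97} (1960), 457--473.

\bibitem{Co} P.~Colmez, Repr\'esentations de $\GL_2(\Qp)$ et
$(\varphi,\Gamma)$-modules, \emph{Ast\'erisque} \textbf{330} (2010), 281--509.

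\bibitem{G} P.~Gabriel, Des cat\'egories ab\'eliennes, \emph{Bull.\ Soc.\
Math.\ France} \textbf{90} (1962), 323--448.

\bibitem{SVe} P.~Schneider, O.~Venjakob, Localizations and completions of skew
power series rings, \emph{Amer.\ J.\ Math.} \textbf{132} (2010), 1--36;
arXiv:0711.2669.

\bibitem{SV} P.~Schneider, M.-F.~Vign\'eras, A functor from smooth $o$-torsion
representations to $(\varphi,\Gamma)$-modules, in: \emph{On certain
$L$-functions}, Clay Math.\ Proc.\ \textbf{13} (2011), 525--601.

\bibitem{SVZ} P.~Schneider, M.-F.~Vign\'eras, G.~Z\'abr\'adi, From \'etale
$P_+$-representations to $G$-equivariant sheaves on $G/P$, in:
\emph{Automorphic forms and Galois representations}, vol.~2, LMS Lecture Note
Ser.\ \textbf{415} (2014), 248--366; arXiv:1206.1125.

\bibitem{Se} J.-P.~Serre, \emph{Local fields}, Graduate Texts in Math.\
\textbf{67}, Springer, 1979.

\bibitem{Z1} G.~Z\'abr\'adi, Exactness of the reduction on \'etale modules,
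\emph{J.\ Algebra} \textbf{331} (2011), 400--415; numbering as in
arXiv:1006.5808.

\bibitem{Z2} G.~Z\'abr\'adi, $(\varphi,\Gamma)$-modules over noncommutative
overconvergent and Robba rings, \emph{Algebra Number Theory} \textbf{8} (2014),
191--242; numbering as in arXiv:1208.3347.

\end{thebibliography}
\end{document}
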